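\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{\bf Constructing a simulation surrogate with sharp guarantees\\
for every missingness pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal component Gaussian process surrogates are inexpensive because they treat
components one at a time, and missing responses couple the components. Chan, Plumlee
and Wild constructed such a surrogate that recovers complete runs and, in a limit,
ignores empty runs. They gave no guarantee for the runs in between. This article
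extends both properties from runs to individual responses, for every missingness
pattern. The proposed surrogate refines an imputation by $t$ sweeps of the
complete-data computation. It recovers every observed response and reports its exact
error covariance. That covariance exceeds the one from exact conditioning by a factor
of at most $\coth^2\{(2t+1)\artanh\chi^{-1/2}\}$, where $\chi$ is a computable
coupling number. No method with $t$ sweeps, linear or not, has a smaller worst-case
factor. With $\kappa$ components and $n$ runs, exact conditioning is shown to take
$\kappa^2n^{\omega+o(1)}$ operations after preprocessing, where $\omega$ is the matrix
multiplication exponent, and the exact likelihood is shown to require
$\Omega(\kappa^{\omega/2}n^\omega)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a simulation is too expensive to run at every parameter of interest, a surrogate
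trained on a modest number of runs takes its place. Gaussian processes (GPs) are the
usual choice, since they attach an uncertainty to each prediction. If each of $n$ runs
returns $m$ responses, a standard construction projects the output on $\kappa$
principal components and fits a univariate GP to each \citep{higdon}. This method,
called PCGP, costs $O(\kappa n^3)$ operations.

Simulation codes often fail on some responses and return the others. The component
scores of an affected run are then unknown, and their errors are correlated. One can
still condition exactly on the available responses, but the $\kappa$ univariate
problems merge into one, and elimination costs $O(\kappa^3n^3)$.

\citet{cpw} proposed a surrogate, PCGPwM, that keeps the cost of PCGP. They proved
that it recovers the scores of a complete run, and that it ignores an empty run as a
stabilizing constant tends to infinity. They note that these properties do not
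guarantee interpolation when a run is partially observed, and they support that case
by experiments.

In this article we give a surrogate for which both properties hold response by
response. It has three features. (i) Every observed response is recovered with zero
variance. (ii) The surrogate differs from the one that excludes every missing response
by an explicit amount, which decays geometrically in a number $t$ of inexpensive
sweeps. (iii) The bound in (ii) is the best possible, including its constant, for
every $t$. No condition is placed on the missingness pattern, the principal components
or the correlation functions, beyond invertibility of the correlation matrices. We
then ask whether the approximation can be removed at no cost. Exact conditioning turns
out to fit within $O(\kappa n^3)$ operations for every pattern when
$\kappa\le n^{0.749}$. This requires fast matrix multiplication, and we prove that the
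requirement cannot be avoided.

Section~\ref{sec:prior} describes a motivating example and earlier work.
Section~\ref{sec:background} fixes notation and reviews the existing surrogates.
Section~\ref{sec:method} presents the new surrogate, its properties and its
optimality. Section~\ref{sec:exact} treats exact inference, and
Section~\ref{sec:conclusion} lists what remains open. All proofs are in the
Supplementary Material.

\section{Partially observed output}\label{sec:prior}

In the Fayans energy density functional study of \citet{cpw}, each of $500$ runs
should return $198$ responses. About $10\%$ of the responses are missing, yet only
$141$ runs are complete. Guarantees confined to complete and empty runs therefore
leave out much of the data.

The closest method to PCGPwM is that of \citet{bruinsma}. They estimate the scores of
each run by least squares and discard the correlations among the errors. Their error
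bound concerns this noise matrix, and is informative when the observed responses
determine all components well. \citet{hung} and \citet{allen} impute iteratively under
separable covariances, and \citet{gu} sample the missing responses within a Markov
chain.

A second line of work applies conjugate gradients to Kronecker covariances with gaps.
\citet{evans} solve for the missing responses using a submatrix of the complete-data
precision, and we use the same linear system. \citet{dama} add computable upper and
lower bounds on the posterior variance. \citet{lin} work with the covariance of the
observed responses and obtain uncertainty by simulation. For general GPs,
\citet{wenger} include the error of a truncated solver in the reported variance. To
our knowledge, none of these works determines the smallest loss of predictive
efficiency attainable in a given number of iterations. Theorems~\ref{thm:ignore}
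and~\ref{thm:optimal} determine it exactly.

\section{High-dimensional surrogates}\label{sec:background}

\subsection{Setting and notation}
The centered output $f(\theta)\in\mathbb R^m$ is simulated at distinct parameters
$\theta_1,\dots,\theta_n$. In run $i$ the responses indexed by $\mathcal J(i)$ are
observed, and those in its complement $\mathcal I(i)$ are missing. Stack the $n$
outputs in a vector of length $nm$. Let $O$ and $M$ index its observed and missing
entries, let $y$ and $z$ be the corresponding subvectors, and write $(y,z)$ for the
whole vector. The pattern is fixed and arbitrary. We write $\preceq$ for the positive
semidefinite order and $|\cdot|$ for the determinant of a matrix or the size of a set.

\subsection{Gaussian process surrogates}
Let $\Phi$ be an $m\times\kappa$ matrix with orthonormal columns $\Phi_k$. Put
$P_k=\Phi_k\Phi_k^\T$ for $k\ge1$ and $P_0=I-\Phi\Phi^\T$. We model $f$ as a zero-mean
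GP with
\begin{equation}\label{eq:model}
\Cov(f(\theta),f(\theta'))=\sum_{k=0}^\kappa\lambda_k\rho_k(\theta,\theta')P_k,
\qquad \lambda_0=\varepsilon,
\end{equation}
where all $\lambda_k>0$ and the $\rho_k$ are correlation functions. The matrices
$R_k=(\rho_k(\theta_i,\theta_j))_{i,j}$ are assumed invertible, and
$r_k(\theta)=(\rho_k(\theta,\theta_i))_i$.

The scores $g_k=\Phi_k^\T f$ are the independent GPs of \citet{cpw}, and the
covariance of one output is their matrix $B=\sum_k\lambda_kP_k$. They do not specify
how the residual $P_0f$ varies across runs, so we allow any $\rho_0$. As in their
theorems, $\Phi$, $\lambda_k$ and $\rho_k$ are held fixed. Operation counts, and only
those, assume $\kappa\le n$ and a \emph{white residual},
$\rho_0(\theta,\theta')=1\{\theta=\theta'\}$.

The vector $(y,z)$ has covariance $C=\sum_k\lambda_kR_k\otimes P_k$, with inverse
$\sum_k(\lambda_kR_k)^{-1}\otimes P_k$. Given complete data, $f(\theta)$ is normal
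with mean $H(\theta)(y,z)$ and covariance $\Sigma_c(\theta)$, where
\begin{equation}\label{eq:complete}
H(\theta)=\sum_{k=0}^\kappa\bigl(r_k^\T(\theta)R_k^{-1}\bigr)\otimes P_k,\qquad
\Sigma_c(\theta)=\sum_{k=0}^\kappa\lambda_k
\bigl(1-r_k^\T(\theta)R_k^{-1}r_k(\theta)\bigr)P_k .
\end{equation}
For a white residual and a new parameter, this is PCGP with $\varepsilon P_0$ added to
the covariance.

Split the columns of $H$ into $H_O$ and $H_M$, and put $A=(C^{-1})_{MM}$. Given $y$,
the missing responses have mean $z_*=-A^{-1}(C^{-1})_{MO}\,y$ and covariance $A^{-1}$.
The \emph{exact surrogate}, which excludes every missing response and conditions on
the rest, is therefore
\begin{equation}\label{eq:exact}
\mu_*(\theta)=H(\theta)(y,z_*),\qquad
\Sigma_*(\theta)=\Sigma_c(\theta)+H_M(\theta)A^{-1}H_M^\T(\theta).
\end{equation}

\subsection{The PCGPwM surrogate}
PCGPwM replaces $g_k(\theta_i)$ by its conditional mean $\tilde G_{ik}$ given the
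observed part of run $i$. If the conditional variance is $\lambda_kw_{ik}$, it adds
$\beta_k\min\{\eta,w_{ik}/(1-w_{ik})^\alpha\}$ to the $i$th diagonal entry of $R_k$,
with $\alpha,\beta_k,\eta>0$. Univariate GP prediction then gives a mean $\tilde\mu_k$
and a variance $\tilde\sigma_k^2$.

Theorem~1 of \citet{cpw} states that $\tilde\mu_k(\theta_i)=g_k(\theta_i)$ and
$\tilde\sigma_k^2(\theta_i)=0$ if run $i$ is complete. Let $\underline\mu_k$ and
$\underline\sigma_k^2$ be built without the empty runs. Their Theorem~2 states that
$\tilde\mu_k-\underline\mu_k$ and $\tilde\sigma_k^2-\underline\sigma_k^2$ vanish as
$\eta\to\infty$. We first make this limit quantitative.

\begin{proposition}[Empty runs at finite $\eta$]\label{prop:eta}
Suppose $n_e\ge1$ runs are empty, and put $\iota=n_e/(n_e+\beta_k\eta)$. Then
$0\le\underline\sigma_k^2(\theta)-\tilde\sigma_k^2(\theta)
\le\iota\,\underline\sigma_k^2(\theta)$, and the constant $\iota$ is best possible.
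If $\beta_k\eta\ge n_e$, then also
\[
|\tilde\mu_k(\theta)-\underline\mu_k(\theta)|\le
\iota\,\lambda_k^{-1/2}\underline\sigma_k(\theta)
\max_{i:\,\mathcal J(i)=\emptyset}|\underline\mu_k(\theta_i)| .
\]
\end{proposition}

Thus PCGPwM ignores empty runs uniformly over designs only when $\beta_k\eta$ is large
compared with their number.

\section{Fast surrogates for arbitrary missingness}\label{sec:method}

\subsection{Desired surrogate properties}
We ask that a surrogate \emph{recover} each observed response, even in an incomplete
run. We also ask that it \emph{ignore} each missing response, in the sense of being
close to \eqref{eq:exact}. Closeness should be measured against $\Sigma_*(\theta)$.
The posterior variance of a good surrogate is far below its prior variance, so an
error that is small on the scale of the data can still dominate the uncertainty.

Empty runs may be deleted at the outset, which leaves \eqref{eq:exact} unchanged and
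ignores them exactly. The difficulty lies with partial runs.

\subsection{Imputation by sweeps}
Choose $0<a_k\le b_k$ with $a_kI\preceq R_k\preceq b_kI$, taking $a_0=b_0=1$ for a
white residual. The extreme eigenvalues are the best choice, and
$a_k=1/\operatorname{tr}R_k^{-1}$, $b_k=n$ are always valid. Define
\[
B_-=\sum_{k=0}^\kappa a_k\lambda_kP_k,\quad B_+=\sum_{k=0}^\kappa b_k\lambda_kP_k,\quad
C_\pm=I_n\otimes B_\pm,\quad U=(C_-^{-1})_{MM},\quad L=(C_+^{-1})_{MM}.
\]
The matrices $U^{-1}$ and $L^{-1}$ are block diagonal. Their $i$th blocks are the
conditional covariances of the missing responses of run $i$ given its observed ones,
under $B_-$ and $B_+$. A \emph{coupling number} is any $\chi>1$ such that
\begin{equation}\label{eq:chi}
U\preceq\chi L .
\end{equation}
This can be checked one run at a time. It holds for every pattern once
$\chi\ge\max_kb_k/a_k$, because then $B_+\preceq\chi B_-$. Set
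\[
\gamma=\artanh\chi^{-1/2},\qquad s_t=\sinh((2t+1)\gamma)\quad(t\ge-1).
\]

We start from the imputation of \citet{cpw}, with $B$ replaced by $B_+$:
\begin{equation}\label{eq:start}
z_{-1}=z_0=-L^{-1}(C_+^{-1})_{MO}\,y .
\end{equation}
For $t\ge0$ we update it by
\begin{equation}\label{eq:sweep}
z_{t+1}=z_t+\frac{s_{t-1}}{s_{t+1}}(z_t-z_{t-1})
-\frac{4\chi}{\chi-1}\,\frac{s_t}{s_{t+1}}\;U^{-1}\bigl[C^{-1}(y,z_t)\bigr]_M .
\end{equation}
Each update applies the complete-data matrices $R_k^{-1}$ to the current scores and
then works within runs.

Update \eqref{eq:sweep} is a Chebyshev iteration \citep{golub} based on polynomials of
the fourth kind. As $\chi\to\infty$ it becomes the multigrid smoother of
\citet{lottes}. The inflation in \eqref{eq:start} is what links it to statistical
efficiency: it bounds the initial error covariance by exactly the weight for which
these polynomials are extremal.

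\subsection{Covariance adjustment}
Let $V_t=\Cov(z-z_t)$, for which \eqref{eq:V0} and \eqref{eq:Vt} below give a formula
free of $A^{-1}$. The proposed surrogate is
\begin{equation}\label{eq:new}
\mu_t(\theta)=H(\theta)(y,z_t),\qquad
\Sigma_t(\theta)=\Sigma_c(\theta)+H_M(\theta)V_tH_M^\T(\theta).
\end{equation}
The extra term has no counterpart of $\alpha$, $\beta_k$ or $\eta$ to tune, and it is
absent when the data are complete.

\subsection{Properties of the proposed surrogate}

\begin{theorem}[Recovery of observed responses]\label{thm:recover}
For every pattern, every $t\ge0$ and every $j\in\mathcal J(i)$, the $j$th entry of
$\mu_t(\theta_i)$ equals the observed response, and the $j$th row and column of
$\Sigma_t(\theta_i)$ are zero.
\end{theorem}

\begin{theorem}[Ignorance of missing responses]\label{thm:ignore}
For every pattern, every $t\ge0$ and every $\theta$, the error
$f(\theta)-\mu_t(\theta)$ has distribution $N(0,\Sigma_t(\theta))$, and
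\begin{equation}\label{eq:main}
\Sigma_*(\theta)\preceq\Sigma_t(\theta)\preceq
\coth^2\bigl((2t+1)\gamma\bigr)\,\Sigma_*(\theta)=(1+s_t^{-2})\,\Sigma_*(\theta).
\end{equation}
Moreover, for every data vector $y$ and every $\xi\in\mathbb R^m$,
\begin{equation}\label{eq:mean}
\bigl|\xi^\T(\mu_t(\theta)-\mu_*(\theta))\bigr|\le
s_t^{-1}\bigl(\xi^\T\Sigma_*(\theta)\xi\bigr)^{1/2}
\bigl(y^\T C_{OO}^{-1}y\bigr)^{1/2}.
\end{equation}
\end{theorem}

Inequalities \eqref{eq:main} and \eqref{eq:mean} are deterministic, so they hold
whatever mechanism produced the pattern. The distributional statement treats the
pattern as fixed.

Two cases with a white residual show the size of the bound. First, let
$\ell=\max_i\|\Phi_{\mathcal I(i),\cdot}\|_2^2$ be the largest leverage of the missing
responses in a run, and let $\tau=\min_{k\ge1}a_k\lambda_k$. We have
$B_+^{-1}\succeq\varepsilon^{-1}P_0$ and
$B_-^{-1}\preceq\varepsilon^{-1}P_0+\tau^{-1}\Phi\Phi^\T$. So if $0<\ell<1$ we may take
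\[
\chi=1+\frac{\varepsilon\ell}{\tau(1-\ell)}.
\]
When each component has a nugget variance of at least $\varepsilon$, the value
$\chi=1/(1-\ell)$ is thus valid for all $n$ and all designs.
Table~\ref{tab:excess} evaluates the bound.

Second, suppose only that $R_k\succeq\nu I$ for some $\nu\in(0,1)$. Then $\chi=n/\nu$
is valid for every pattern. After $n$ sweeps the relative excess $s_n^{-2}$ is at most
$\sinh^{-2}(2\sqrt{n\nu})$, whatever $\Phi$ and the $\lambda_k$ are.

\begin{table}[ht]\centering
\begin{tabular}{cccccc}\toprule
$\ell$&$\chi$&$t=0$&$t=1$&$t=2$&$t=3$\\\midrule
$0.25$&$4/3$&$0.33$&$1.5\times10^{-3}$&$7.6\times10^{-6}$&$3.9\times10^{-8}$\\
$0.5$&$2$&$1$&$2.0\times10^{-2}$&$5.9\times10^{-4}$&$1.8\times10^{-5}$\\
$0.9$&$10$&$9$&$0.76$&$0.16$&$0.042$\\\bottomrule
\end{tabular}
\caption{The bound $s_t^{-2}$ on the relative excess of any predictive variance.}
\label{tab:excess}
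\end{table}

For comparison with the next result, PCGPwM takes $O(\kappa n^3+nm\kappa^2)$
operations to build and $O(\kappa n^2+m\kappa)$ per prediction. Covariances at new
parameters are always returned in the form $\varepsilon P_0+\Phi(\cdot)\Phi^\T$.

\begin{theorem}[Cost of the surrogate]\label{thm:cost}
Let $a_k$, $b_k$ and $\chi$ be given.
\begin{enumerate}
\item[(i)] Computing $z_t$ takes $O(\kappa n^3+nm\kappa^2+t\kappa n^2)$ operations. At
a new parameter, $\mu_t(\theta)$ and any one variance $\xi^\T\Sigma_t(\theta)\xi$ then
take $O((t+1)\kappa n^2+m\kappa)$.
\item[(ii)] Let $\delta,\delta'\in(0,1)$ and
$n_s=\lceil\delta^{-2}(\sqrt\kappa+\sqrt{2\log(2/\delta')})^2\rceil$. After a further
$O(n_s(t+1)\kappa n^2+n_snm\kappa)$ operations, a random matrix
$\widehat\Sigma_t(\theta)$ can be computed in $O(\kappa n^2+n_s\kappa n)$ operations
per new parameter. For each such $\theta$, with probability at least $1-\delta'$,
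\[
(1-\delta)^2\Sigma_t(\theta)\preceq\widehat\Sigma_t(\theta)
\preceq(1+\delta)^2\Sigma_t(\theta).
\]
\end{enumerate}
\end{theorem}

Up to $n$ sweeps therefore leave the order of the cost of building the mean unchanged.
For fixed $\delta,\delta'$ and $t\le n/\kappa$, the costs in (ii) are also of the same
order as those of PCGPwM.

\subsection{Rationale for the sweeps}
We now show that no other imputation or diagonal adjustment improves \eqref{eq:main}.
Let $\mathcal A_k$ be the matrix algebra generated by $R_k$ and the diagonal matrices.
It contains the inverse of every invertible diagonal adjustment of $R_k$.

A \emph{$t$-sweep method} is defined as follows. Each run keeps a record, initially
its observed responses. Call a vector in $\mathbb R^n$ \emph{local} if its $i$th entry
is a measurable function of the record of run $i$. In a sweep, any number of local
vectors are formed, and each is multiplied by a matrix from one of
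$\mathcal A_0,\dots,\mathcal A_\kappa$. The $i$th entries of the products are appended
to the record of run $i$. After $t$ sweeps, $g_k(\theta)$ is predicted by
$\hat g_k(\theta)=r_k^\T(\theta)N_kv_k$, with $N_k\in\mathcal A_k$ and $v_k$ local.

All these functions and matrices may depend on the model, the design and the pattern.
They may also depend on an arbitrary summary of $y$ with at most $K$ possible values.
The summary allows for fitted $\beta_k$, or for conjugate gradient step sizes, stored
to a fixed precision. PCGPwM is a $0$-sweep method, as is least squares imputation
followed by a diagonal adjustment. Surrogate \eqref{eq:new} is a $t$-sweep method with
$K=1$.

\begin{theorem}[Optimality]\label{thm:optimal}
Fix $t\ge0$, $\chi>1$, $K\ge1$ and $c<\coth^2((2t+1)\gamma)$. There are a stationary
model \eqref{eq:model} with $\kappa=3$, $m=4$ and a white residual, a design, and a
pattern with at most one missing response per run, for which $\chi$ is a coupling
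number and every $t$-sweep method satisfies
\[
\mathbb E\bigl(\hat g_1(\theta)-g_1(\theta)\bigr)^2>
c\,\Phi_1^\T\Sigma_*(\theta)\Phi_1\quad\text{for some }\theta .
\]
\end{theorem}

Hence $\coth^2((2t+1)\gamma)$ is the exact minimax inflation of the mean squared
error. At $t=0$ it equals $\chi$, so no choice of $\alpha$, $\beta_k$ and $\eta$ gives
PCGPwM a better guarantee. In general it is at least $\chi/(2t+1)^2$, so no fixed
number of sweeps gives a guarantee free of $\chi$. The proof uses a chain along which
information advances one step per sweep, a familiar device in lower bounds for
optimization \citep{nesterov,scaman}.

\section{Exact inference and the likelihood}\label{sec:exact}

The strongest statement one could hope for is that the exact surrogate, together with
the likelihood needed to estimate hyperparameters, is as cheap as PCGP for every
pattern. By Theorem~\ref{thm:optimal}, a fixed number of sweeps cannot achieve this.
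We therefore count arithmetic operations without restricting the method.

Let $\omega$ be the exponent of matrix multiplication. Fix $\bar\omega\in(2,3]$ such
that $n\times n$ matrices can be multiplied in $O(n^{\bar\omega})$ operations. Assume
some response is missing, and put
\[
q=\Bigl\lceil\frac1n\sum_{i=1}^n\min\{|\mathcal I(i)|,\kappa\}\Bigr\rceil\le\kappa .
\]

\begin{theorem}[Exact inference]\label{thm:exact}
For every pattern, the likelihood terms $|C_{OO}|$ and $y^\T C_{OO}^{-1}y$, and the
exact surrogate at any $n$ new parameters, can be computed in
$O(q\kappa n^{\bar\omega}+nm\kappa^2)$ operations. The algorithm is randomized, uses
exact real arithmetic, and succeeds with probability one.
\end{theorem}

With ordinary multiplication the leading term is at most $\kappa^2n^3$, against
$\kappa^3n^3$ for elimination \citep{bruinsma}. With fast multiplication on both
sides, $\kappa^2$ replaces $\kappa^{\bar\omega}$. The count is within that of PCGPwM
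whenever $q\le n^{3-\bar\omega}$. This covers $q\le n^{0.628}$ by the bound
$\omega<2.372$ of \citet{alman}, and $q\le n^{0.749}$ by the recent bound
$\omega\le9/4$ \citep{openaia,pass}. The proof applies block conjugate directions
\citep{oleary}, with random scaling and blocking ideas from computer algebra
\citep{ek,eberly}.

Fast multiplication also speeds up the complete-data problem, to
$\kappa n^{\omega+o(1)}$. The next result shows that missing responses have a real
cost on this equal footing.

\begin{theorem}[Cost of exactness]\label{thm:hard}
Let $\kappa=3p^2$ and $n=3n_0$ for positive integers $p,n_0$. There are $\Phi$ with
$m\le2\kappa$ rows, scales $\lambda_k$ and a pattern for which every straight-line
program over $+,-,\times,\div$ that computes $|C_{OO}|$ from the entries of
$R_1,\dots,R_\kappa$ has length $\Omega(\kappa^{\omega/2}n^\omega)$.
\end{theorem}

Let $\kappa$ grow like $n^b$ with $0<b\le1$. Any $O(\kappa n^3)$ program for the
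determinant then gives $\omega\le(3+b)/(1+b/2)<3$, so it necessarily contains a fast
matrix multiplication algorithm. A program matching the complete-data cost
$\kappa n^{\omega+o(1)}$ would force $\omega=2$. The equality $\omega=9/4$ announced
by \citet{openaib} would rule this out; none of our proofs uses that announcement.

\section{Conclusion}\label{sec:conclusion}

Recovery and ignorance can be guaranteed for individual responses under any
missingness pattern, using only the matrix factorizations that PCGP already needs. The
loss of efficiency after $t$ sweeps is at most $\coth^2((2t+1)\gamma)$, and this
constant is optimal.

Some questions remain. We have not determined the exact cost of exact inference, whose
dependence on $\kappa$ lies between $\kappa^{\omega/2}$ and $\kappa^2$. In particular,
we do not know whether $O(\kappa n^3)$ operations suffice when $q$ exceeds $n^{3/4}$.
Theorem~\ref{thm:exact} makes no claim of numerical stability. Finally, the results
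treat the principal components and correlation functions as given, and the new
surrogate has not been tested here on simulation data.

\appendix
\section*{Supplementary Material}

\section{Proof of Proposition \ref{prop:eta}}
\begin{proof}
Drop the index $k$. The PCGPwM formulas are those for conditioning $g$ on observations
$\tilde G_i$ with independent errors. An empty run contributes the observation $0$
with error variance $\lambda\beta\eta$. Condition first on the other runs. Let
$\underline\mu_e$ and $\lambda\Gamma$ be the resulting mean and covariance of $g$ at
the empty runs. Their covariance with $g(\theta)$ has the form
$\lambda\Gamma^{1/2}v$ with $\lambda\|v\|^2\le\underline\sigma^2(\theta)$, because the
joint covariance is positive semidefinite. Conditioning next on the empty runs gives
\[
\underline\sigma^2-\tilde\sigma^2=\lambda v^\T\Gamma(\Gamma+\beta\eta I)^{-1}v,\qquad
\tilde\mu-\underline\mu=-v^\T\Gamma^{1/2}(\Gamma+\beta\eta I)^{-1}\underline\mu_e .
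\]
We have $\|\Gamma\|\le\operatorname{tr}\Gamma\le n_e$. The function $x/(x+\beta\eta)$
is increasing, and $\sqrt x/(x+\beta\eta)$ is increasing on $[0,\beta\eta]$. Both
bounds follow, using $\|\underline\mu_e\|_2\le\sqrt{n_e}\|\underline\mu_e\|_\infty$.

For sharpness, take a continuous correlation with compact support, place the other
runs far from $\theta$, and let the empty runs tend to $\theta$. Then
$\underline\sigma^2=\lambda$, and the variance reduction tends to
$\lambda\mathbf1^\T(\mathbf1\mathbf1^\T+\beta\eta I)^{-1}\mathbf1=\iota\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:recover}}
\begin{proof}
For every $k$ we have $r_k^\T(\theta_i)R_k^{-1}=e_i^\T$, the $i$th coordinate vector.
Since $\sum_kP_k=I$, equation \eqref{eq:complete} gives
$H(\theta_i)=e_i^\T\otimes I$ and $\Sigma_c(\theta_i)=0$. For $j\in\mathcal J(i)$, row
$j$ of $H(\theta_i)$ selects the observed response, so row $j$ of $H_M(\theta_i)$ is
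zero. Both claims follow from \eqref{eq:new}.
\end{proof}

\section{Proof of Theorem \ref{thm:ignore}}
\begin{proof}
From $C_-\preceq C\preceq C_+$ and \eqref{eq:chi} we get
$L\preceq A\preceq U\preceq\chi L$. Hence $\bar A=U^{-1/2}AU^{-1/2}$ has its spectrum
in $[1/\chi,1]$.

\emph{The initial error.} By \eqref{eq:start}, $z-z_0=L^{-1}[C_+^{-1}(y,z)]_M$. Since
$C\preceq C_+$,
\begin{equation}\label{eq:V0}
V_0=L^{-1}(C_+^{-1}CC_+^{-1})_{MM}L^{-1}\preceq L^{-1}\preceq\chi U^{-1}.
\end{equation}
The vector $z-z_*$ is independent of $y$, and $z_t-z_*$ is linear in $y$. Therefore
\begin{equation}\label{eq:pyth}
V_t=A^{-1}+\Cov(z_t-z_*).
\end{equation}

\emph{The polynomial.} The Chebyshev polynomials of the fourth kind are defined by
$W_{-1}=-1$, $W_0=1$ and $W_{t+1}(x)=2xW_t(x)-W_{t-1}(x)$. They satisfy
$W_t(\cos2\varphi)\sin\varphi=\sin((2t+1)\varphi)$ and $W_t(\cosh2\gamma)=s_t/s_0$.
Our choice of $\gamma$ gives $\cosh2\gamma=(\chi+1)/(\chi-1)$ and
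$s_0^2=1/(\chi-1)$. Define
\[
p_t(h)=\frac{s_0}{s_t}\,W_t\Bigl(\frac{\chi+1-2\chi h}{\chi-1}\Bigr).
\]
Then $p_{-1}=p_0=1$ and $p_t(0)=1$. Using $s_{t+1}+s_{t-1}=2s_t\cosh2\gamma$, the
recurrence for $W_t$ becomes
\[
p_{t+1}=p_t+\frac{s_{t-1}}{s_{t+1}}(p_t-p_{t-1})
-\frac{4\chi}{\chi-1}\frac{s_t}{s_{t+1}}\,h\,p_t .
\]
Because $[C^{-1}(y,z_t)]_M=A(z_t-z_*)$, induction in \eqref{eq:sweep} yields
\begin{equation}\label{eq:poly}
z_t-z_*=p_t(U^{-1}A)(z_0-z_*).
\end{equation}
For $h\in[1/\chi,1]$, the argument of $W_t$ is $\cos2\varphi$ with
$\sin^2\varphi=(\chi h-1)s_0^2$. Thus
\begin{equation}\label{eq:weight}
(\chi h-1)\,p_t(h)^2=s_t^{-2}\sin^2((2t+1)\varphi)\le s_t^{-2}.
\end{equation}

\emph{The imputation error.} Combining \eqref{eq:V0}--\eqref{eq:weight},
\begin{align*}
U^{1/2}(V_t-A^{-1})U^{1/2}
&=p_t(\bar A)\,U^{1/2}(V_0-A^{-1})U^{1/2}\,p_t(\bar A)\\
&\preceq p_t(\bar A)^2(\chi I-\bar A^{-1})\preceq s_t^{-2}\bar A^{-1}.
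\end{align*}
Together with \eqref{eq:pyth}, this gives $A^{-1}\preceq V_t\preceq(1+s_t^{-2})A^{-1}$.
Comparing \eqref{eq:exact} with \eqref{eq:new} proves \eqref{eq:main}.

\emph{The prediction error.} We have
$f(\theta)-\mu_t(\theta)=\{f(\theta)-H(\theta)(y,z)\}+H_M(\theta)(z-z_t)$. The term in
braces is independent of $(y,z)$ and has covariance $\Sigma_c(\theta)$. So the sum is
$N(0,\Sigma_t(\theta))$.

Finally, write $\xi^\T(\mu_t(\theta)-\mu_*(\theta))=d^\T y$ for a fixed vector $d$. By
\eqref{eq:pyth} and \eqref{eq:main},
\[
d^\T C_{OO}\,d=\xi^\T(\Sigma_t(\theta)-\Sigma_*(\theta))\xi
\le s_t^{-2}\,\xi^\T\Sigma_*(\theta)\xi .
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:mean}.
\end{proof}

\section{Proof of Theorem \ref{thm:cost}}\label{app:cost}
\begin{proof}
\emph{Reduction within runs.} Compute thin QR factorizations
$\Phi_{\mathcal I(i),\cdot}=Q_iS_i$, where $Q_i$ has $\min\{|\mathcal I(i)|,\kappa\}$
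orthonormal columns. This takes $O(nm\kappa^2)$ operations. Let $Q$ and $S$ be block
diagonal with these blocks, and put $\Psi=I_n\otimes\Phi$, so that
$\Psi_{M,\cdot}=QS$.

Each of $C^{-1}$, $C_\pm^{-1}$ and $C_+^{-1}CC_+^{-1}$ has the form
\[
N=\varepsilon^{-1}I+\Psi D\Psi^\T,\qquad D=\sum_{k=1}^\kappa D_k\otimes e_ke_k^\T,
\]
with symmetric $n\times n$ matrices $D_k$, all computable in $O(\kappa n^3)$
operations. For such $N$,
\begin{equation}\label{eq:reduce}
N_{MM}=\varepsilon^{-1}I+QSDS^\T Q^\T,\qquad N_{MO}\,y=QSD\,\Psi_{O,\cdot}^\T y .
\end{equation}
Thus $z_t$ and $z_*$ lie in the range of $Q$, and in the coordinates given by $Q$ the
matrix $N_{MM}$ acts as $\varepsilon^{-1}I+SDS^\T$. One product of this matrix with a
vector takes $O(\kappa n^2)$ operations. The reduced forms of $U$ and $L$ are block
diagonal with blocks of order at most $\kappa$, and are inverted once in
$O(n\kappa^3)$ operations. This proves the count for $z_t$.

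\emph{Prediction.} At a new parameter $r_0(\theta)=0$. Therefore
\begin{equation}\label{eq:Hred}
H(\theta)=\Phi Y(\theta)\Psi^\T,\qquad H_M(\theta)=\Phi Y(\theta)S^\T Q^\T,\qquad
Y(\theta)=\sum_{k=1}^\kappa\bigl(r_k^\T(\theta)R_k^{-1}\bigr)\otimes e_ke_k^\T .
\end{equation}
The matrix $Y(\theta)$ has at most $\kappa n$ nonzero entries and costs
$O(\kappa n^2)$. Since $p_t(0)=1$, the function $\bar p_t(h)=(1-p_t(h)^2)/h$ is a
polynomial. Using $A^{-1}p_t(U^{-1}A)^\T=p_t(U^{-1}A)A^{-1}$, equations
\eqref{eq:pyth} and \eqref{eq:poly} give
\begin{equation}\label{eq:Vt}
V_t=p_t(U^{-1}A)\,V_0\,p_t(U^{-1}A)^\T+\bar p_t(U^{-1}A)\,U^{-1}.
\end{equation}
Here $\bar p_t=(1+p_t)\cdot(1-p_t)/h$, and both $p_t$ and $(1-p_t)/h$ can be applied
through the three-term recurrence. So one product of $V_t$ with a vector in the range
of $Q$ takes $O(t+1)$ reduced products. This proves (i).

\emph{Simulation.} Draw $n_s$ independent vectors from $N(0,C)$ and impute each with
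the given pattern. Each draw costs $O((t+1)\kappa n^2+nm\kappa)$. Define
$\widehat\Sigma_t$ by replacing $V_t$ in \eqref{eq:new} with the empirical second
moment of the $n_s$ imputation errors. Store the errors after multiplication by
$S^\T Q^\T$. By \eqref{eq:Hred}, each parameter then needs the empirical second moment
of $n_s$ independent centered normal vectors in $\mathbb R^\kappa$, at a cost of
$O(n_s\kappa n)$.

All singular values of an $n_s\times\kappa$ standard normal matrix lie within
$\sqrt\kappa+x$ of $\sqrt{n_s}$ with probability at least $1-2e^{-x^2/2}$
\citep[Theorem II.13]{ds}. Taking $x=\sqrt{2\log(2/\delta')}$ proves the bounds in
(ii) for the extra term. Adding $\Sigma_c(\theta)$ preserves them.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}
\begin{proof}
\emph{The model.} Take a chain of runs labeled $-t,\dots,t$, in each of which only
response $1$ is missing. Add two groups $\mathcal G_-$ and $\mathcal G_+$ of $n_g$
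complete runs. Define the links
\[
E_{-t-1}=\{-t\}\cup\mathcal G_-,\qquad E_j=\{j,j+1\}\quad(-t\le j<t),\qquad
E_t=\{t\}\cup\mathcal G_+ .
\]
The links with even index are the blocks of component $2$, and those with odd index
are the blocks of component $3$. Runs left uncovered form singleton blocks. For
$\zeta>0$ set
\[
\varepsilon=1,\quad\lambda_1=2,\quad R_0=R_1=I,\qquad
\lambda_kR_k=I+\zeta\sum_{\text{blocks }E}\mathbf1_E\mathbf1_E^\T\quad(k=2,3),
\]
so that $\lambda_2=\lambda_3=1+\zeta$.

These matrices come from stationary correlations on $\mathbb R^3$. Let the first
coordinate of $\theta_i$ be an integer label of the run, and let coordinate $k=2,3$ be
an integer label of its block in component $k$. With
$\varrho_k=(1-|\theta^{(k)}-\theta'^{(k)}|)_+$, take $\rho_1=\varrho_1$ and
$\rho_k=(1\{\theta=\theta'\}+\zeta\varrho_k)/(1+\zeta)$ for $k=2,3$.

Let the first row of $\Phi$ be $(\psi,\phi,\phi)$, where
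\[
\psi^2=1/\chi,\qquad u=1-\psi^2/2,\qquad 2\phi^2=u(1-1/\chi).
\]
Since $\psi^2+2\phi^2\le1$, we can take $\Phi$ to be three columns of a $4\times4$
orthogonal matrix. Choose $a_0=b_0=a_1=b_1=1$, and $a_k=1/\lambda_k$, $b_k=n$ for
$k=2,3$. Then $U=uI$ and $L\succeq(u-2\phi^2)I=(u/\chi)I$. So $\chi$ is a coupling
number.

\emph{The exact variance.} Let $\mathbf1_j$ indicate the chain runs in $E_j$.
Inverting each block gives
\[
A=uI-\phi^2\sum_{j=-t-1}^{t}\frac{\zeta}{1+\zeta|E_j|}\,\mathbf1_j\mathbf1_j^\T .
\]
At the central run, $g_1$ equals $\psi$ times the missing response plus observed
terms. Its exact variance is therefore $\sigma^2(n_g)=\psi^2(A^{-1})_{00}$. Its
variance given only the observed responses of the chain is $\sigma^2(0)$.

Let $\zeta\to\infty$. The coefficient of each interior link tends to $1/2$. That of an
end link tends to $1$ if $n_g=0$, and to $0$ if also $n_g\to\infty$. Since
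$2u/\phi^2-2=2\cosh2\gamma$, the two limits of $A$ are $(\phi^2/2)J_+$ and
$(\phi^2/2)J_-$, respectively, where
\[
(J_\pm v)_j=2\cosh(2\gamma)v_j-v_{j-1}-v_{j+1},\qquad
v_{t+1}:=\pm v_t,\quad v_{-t-1}:=\pm v_{-t}.
\]
Both limits are invertible because $A\succeq(u/\chi)I$.

Put $x=(2t+1)\gamma$. The vectors $v^+_j=\cosh(x-2|j|\gamma)$ and
$v^-_j=\sinh(x-2|j|\gamma)$ satisfy the respective boundary conventions, and
\[
J_+v^+=2\sinh(2\gamma)\sinh(x)\,e_0,\qquad J_-v^-=2\sinh(2\gamma)\cosh(x)\,e_0 .
\]
Hence $(J_+^{-1})_{00}/(J_-^{-1})_{00}=\coth^2x$. We may thus fix finite $\zeta$ and
$n_g$, and some $\delta\in(0,1)$, such that
$(1-\delta)^2\sigma^2(0)>c\,\sigma^2(n_g)$.

\emph{The error of a sweep method.} Take $n_c$ independent copies of this design,
using disjoint labels. The number $\chi$ remains a coupling number, and the exact
variance at each central run remains $\sigma^2(n_g)$. Matrices in $\mathcal A_0$ and
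$\mathcal A_1$ are diagonal, and those in $\mathcal A_2$ and $\mathcal A_3$ are block
diagonal. For a fixed value of the summary, a sweep therefore moves information across
at most one link. The groups are $t+1$ links from the center. After $t$ sweeps, the
record of a central run thus depends only on the observed responses of its chain. The
same holds for $\hat g_1$ at that run, since $r_1$ is a coordinate vector there and
$N_1$ is diagonal.

Consequently, the vector of $n_c$ central predictions always equals one of $K$ fixed
functions of the observed chain responses. Given those responses, the $n_c$ targets
are independent normal variables with variance $\sigma^2(0)$. For each of the $K$
functions, the total squared error divided by $\sigma^2(0)$ is conditionally
noncentral chi-squared. It is stochastically at least a central chi-squared variable
$Z$ with $n_c$ degrees of freedom. By a union bound, the method's total squared error
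is below $(1-\delta)n_c\sigma^2(0)$ with probability at most
$K\Pr\{Z<(1-\delta)n_c\}$. This is less than $\delta$ for large $n_c$.

The mean squared error, averaged over the central runs, is then at least
$(1-\delta)^2\sigma^2(0)>c\,\sigma^2(n_g)$. Some central run gives the required
$\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}
\begin{proof}
The inverse and determinant of a positive definite $n\times n$ matrix cost
$O(n^{\bar\omega})$ by recursive block elimination. Use the reduction in
Section~\ref{app:cost}, with $D_k=(\lambda_kR_k)^{-1}-\varepsilon^{-1}I$. Append zero
rows to $S$ until it has $qn$ rows, and put $\hat A=\varepsilon^{-1}I+SDS^\T$. This is
the direct sum of $Q^\T AQ$ and a block $\varepsilon^{-1}I$, so it is positive
definite. By \eqref{eq:reduce}, $|A|=\varepsilon^{qn-|M|}|\hat A|$.

Multiplying $\hat A$ by a matrix with $n$ columns takes $O(\kappa n^{\bar\omega})$
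operations. Indeed, $D$ needs $\kappa$ products of order $n$. Each of $S$ and $S^\T$
needs $O(n^2/\kappa)$ products of order $\kappa$, and
$n^2\kappa^{\bar\omega-1}\le\kappa n^{\bar\omega}$.

\emph{A full Krylov basis.} Let $\Delta$ be diagonal with independent entries uniform
on $(1,2)$. Let $X$ be an independent $qn\times n$ standard normal matrix, and put
$T=\Delta\hat A$. We claim that $[X,TX,\dots,T^{q-1}X]$ is invertible with probability
one. Its determinant is a polynomial in $(\Delta,X)$, so it suffices to find one point
where it is nonzero.

Take $\Delta=\diag(x,x^2,\dots,x^{qn})$ with
$0<x<\lambda_{\min}(\hat A)/\lambda_{\max}(\hat A)$. Then $T$ is similar to
$\hat A^{1/2}\Delta\hat A^{1/2}$. By the Courant--Fischer theorem, its $j$th largest
eigenvalue lies in $[x^j\lambda_{\min}(\hat A),x^j\lambda_{\max}(\hat A)]$, so the
eigenvalues are distinct. Divide the eigenvectors into $n$ groups of size $q$, and let
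the columns of $X$ be the group sums. In the eigenbasis, the Krylov matrix is then, up
to permutations, block diagonal with invertible Vandermonde blocks. This proves the
claim.

\emph{Conjugate directions.} Set $X_1=X$ and, for $j<q$,
\[
X_{j+1}=TX_j-\sum_{l=\max(1,j-1)}^{j}X_lG_l^{-1}X_l^\T\hat ATX_j,\qquad
G_l=X_l^\T\hat AX_l .
\]
The matrix $[X_1,\dots,X_j]$ is obtained from the first $j$ Krylov blocks by a block
unit triangular transformation. So each $G_j$ is positive definite, and
$\mathcal X=[X_1,\dots,X_q]$ is invertible.

By induction the blocks are mutually $\hat A$-orthogonal. The recursion enforces
orthogonality of $X_{j+1}$ to $X_j$ and $X_{j-1}$. For $l\le j-2$, symmetry of
$\hat AT$ gives $X_l^\T\hat ATX_j=(TX_l)^\T\hat AX_j=0$, because the columns of $TX_l$
lie in the span of $X_1,\dots,X_{l+1}$. The same identity shows that the positive
definite matrix $E=\mathcal X^\T\hat A\Delta\hat A\mathcal X$ is block tridiagonal.
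Hence
\[
\hat A^{-1}=\sum_{j=1}^qX_jG_j^{-1}X_j^\T,\qquad
|\hat A|=\frac{|E|}{|\Delta|\prod_j|G_j|}.
\]
Each of the $q$ steps, including the nonzero blocks of $E$, takes
$O(\kappa n^{\bar\omega})$ operations. Block elimination gives $|E|$ in
$O(qn^{\bar\omega})$.

\emph{The outputs.} The formula for $\hat A^{-1}$ and \eqref{eq:reduce} give $z_*$.
The likelihood terms follow from
\[
|C_{OO}|=|C|\,|A|,\qquad
|C|=\varepsilon^{n(m-\kappa)}\prod_{k=1}^\kappa|\lambda_kR_k|,\qquad
y^\T C_{OO}^{-1}y=(y,z_*)^\T C^{-1}(y,z_*).
\]
The matrices $Y(\theta)$ of \eqref{eq:Hred} at $n$ parameters need $\kappa$ products
of order $n$, and they give $\mu_*$ and $\Sigma_c$. It remains to compute
\[
Y(\theta)S^\T\hat A^{-1}SY^\T(\theta)
=\sum_{j=1}^q\bigl(Y(\theta)S^\T X_jG_j^{-1}\bigr)\bigl(Y(\theta)S^\T X_j\bigr)^\T .
\]
For fixed $j$, first form $S^\T X_j$ and $S^\T X_jG_j^{-1}$. The $k$th rows of either
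factor, at all $n$ parameters together, are then one product of order $n$. Multiplying
the two $\kappa\times n$ factors takes $O(n\kappa^{\bar\omega-1})$ operations per
parameter. The total over $j$ is $O(q\kappa n^{\bar\omega})$.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}
We use two published results. If a straight-line program of length $T$ computes a
function, then one of length $O(T)$ computes its gradient \citep{bs}. If the trilinear
form $\operatorname{tr}(X_1X_2X_3)$ on $d\times d$ matrices is a limit of tensors of
rank at most $r$, then $r\ge d^\omega$ (\citealp{bini}; see
\citealp[Chapters 15 and 20]{bcs}). Reading triangles from the third-order term of a
determinant is also a known idea; see \citet{musco}.

\begin{proof}
Consider the complete tripartite graph with parts of size $p$. Its $3p$ vertices index
responses, and its $3p^2$ edges index components. Let $\Phi_0$ be its unsigned
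incidence matrix divided by $\sqrt{4p}$. The graph is $2p$-regular, so
$\|\Phi_0\|_2=1$. Append the $\kappa$ rows of $(I-\Phi_0^\T\Phi_0)^{1/2}$ to obtain
$\Phi$, with orthonormal columns and $m=3p+\kappa\le2\kappa$. Take $\varepsilon=1$ and
$\lambda_k=3$ for $k\ge1$.

Divide the runs into three groups of size $n_0$. Runs in group $h$ observe exactly the
responses in part $h$, with $h$ read modulo $3$. Let $X_1,X_2,X_3$ be square matrices
of order $d=pn_0$, each partitioned into blocks of order $n_0$. Suppose edge $k$ joins
vertex $a$ of part $h$ to vertex $b$ of part $h+1$. Let $R_k$ be the identity, except
that its block for groups $(h,h+1)$ is block $(a,b)$ of $X_h$, and symmetrically.
These are invertible correlation matrices when the $X_h$ are small. Two vertices in
the same part share no edge, and two in different parts share exactly one. Therefore
\[
C_{OO}=2I+\frac3{4p}
\begin{pmatrix}0&X_1&X_3^\T\\X_1^\T&0&X_2\\X_3&X_2^\T&0\end{pmatrix}.
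\]
The cubic term of $|C_{OO}|$ in the $X_h$ is a nonzero multiple of
$\operatorname{tr}(X_1X_2X_3)$.

Now regard $|C_{OO}|$ as a polynomial in all off-diagonal entries of the $R_k$, and
suppose a program of length $T$ computes it. A program of length $O(T)$ computes its
gradient, and is defined on a dense set of inputs. Expand every intermediate result to
second order at such an input. Each multiplication or division introduces at most one
new product of two linear forms, and the rest of its quadratic term is a linear
combination of earlier quadratic terms. The quadratic terms of the gradient thus lie
in the span of $O(T)$ such products. So the third derivative tensor of $|C_{OO}|$ has
rank $O(T)$ on a dense set.

By continuity, the third derivative at $R_1=\dots=R_\kappa=I$ is a limit of tensors of
rank $O(T)$. Restrict its three arguments to the directions $X_1$, $X_2$ and $X_3$.
This does not increase rank, and it yields a nonzero multiple of
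$\operatorname{tr}(X_1X_2X_3)$. Hence
$T=\Omega(d^\omega)=\Omega(\kappa^{\omega/2}n^\omega)$.
\end{proof}

\end{document}
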